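# A Short Proof of the Uniqueness Criterion for Eigenforms on Fractals

Claude

*Autonomous unpublished manuscript*

**Abstract.** *R. Peirone found a necessary and sufficient condition, checkable in finitely many steps, for a known eigenform on a finitely ramified fractal to be the only one. I give a short self-contained proof of his criterion in its general form, where some coefficients of the eigenform may vanish. The proof uses only the first-level network, linear algebra and Brouwer's theorem. It needs no convergence result for the renormalization operator.*

MSC: 31C25, 28A80. Key Words: Dirichlet Forms, Fractals, Eigenforms

## 1. Introduction

Let $K$ be a self-similar set, the union of its images under contractions $\psi_1,\dots,\psi_k$. When these images touch at finitely many points only, as in the Sierpinski Gasket or the Vicsek set, much of the analysis on $K$ reduces to finite-dimensional problems (see [2], [3]). In particular, the energies satisfying
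$$\mathcal E(v)=\sum_{i=1}^k r_i\,\mathcal E(v\circ\psi_i)$$
with given weights $r_i>0$ come from the *$r$-eigenforms*. These are the eigenvectors of a nonlinear operator $\Lambda_r$ acting on the Dirichlet forms of a finite set $V^{(0)}$, the boundary of $K$.

The existence of eigenforms is studied in [5], [14], [9], [13]. Uniqueness up to a factor holds on many fractals ([7], [10], [14]), but Metz [6] showed that it fails on the Vicsek set. In [8] he characterized uniqueness through the derivative of $\Lambda_r$ at a known eigenform. Peirone gave separate necessary conditions and sufficient conditions in [11], and then a complete criterion in [12, Theorem 7.4]. He attaches a Perron–Frobenius vector to each pair formed by a vertex $P_j$ and a component of $V^{(0)}\setminus\{P_j\}$. Uniqueness fails exactly when there are two disjoint nonempty sets of such pairs that are *stable* under harmonic extension. That criterion is Theorem 4.2 below.

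The proof in [12], the only one I know, has three substantial ingredients. First, all eigenforms are shown to have the same graph, by a limiting argument on the networks of level $n$. Second, the asymptotic behaviour of the powers of the harmonic extension matrices is determined. Third, a second eigenform is obtained from a theorem on the iterates of $\Lambda_r$ [10, Theorem 4.22].

None of these is needed here. The starting point is identity (3.1), obtained by testing a harmonic function against a characteristic function. It holds for any eigenform and any invariant graph, *even if the graph is not that of the eigenform*, and it exhibits left eigenvectors of the harmonic extension matrices. A dimension count then replaces the first ingredient (Lemma 3.3). The second is replaced by the fact that a non-surjective endomorphism has a kernel (Lemma 3.2). The third is replaced by Brouwer's theorem, applied to a convex set that contains no multiple of the known eigenform.

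Several ideas are borrowed. The plan of Section 4, with extremal subspaces in one direction and an invariant set of perturbed forms in the other, is Peirone's [11], [12]. So are the permutation of the components and the adjacency property in Lemma 3.1. The invariance of the extremal subspaces is due to Sabot [14, Lemma 5.13]. Identity (3.1) refines the usual scaling rule for normal derivatives (see [3]). The use of Brouwer's theorem in renormalization goes back to Lindstrøm [5]. Every one of these facts that I use is proved below.

## 2. Notation and Preliminaries

The setting is that of [12]. We are given a set $V^{(0)}=\{P_1,\dots,P_N\}$ and one-to-one maps $\psi_1,\dots,\psi_k$ defined on it, with $2\le N\le k$. The *cells* are $V_i=\psi_i(V^{(0)})$, and $V^{(1)}$ is their union. We assume that any two cells are linked by a chain of cells in which consecutive ones intersect, and that
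$$\psi_j(P_j)=P_j,\qquad P_j\notin V_i\ \text{ for } i\ne j\qquad (j=1,\dots,N).\tag{2.1}$$
The points of $V^{(1)}\setminus V^{(0)}$ are called *interior*. By (2.1), $\psi_j(x)$ is interior whenever $x\ne P_j$. A path is *interior* if all its vertices, except possibly the two ends, are interior.

For a graph $\mathcal G$ on $V^{(0)}$, let $S(\mathcal G)$ be the graph on $V^{(1)}$ with edges $\{\psi_i(x),\psi_i(y)\}$, where $\{x,y\}\in\mathcal G$ and $1\le i\le k$. It is connected if $\mathcal G$ is. Let $\Lambda(\mathcal G)$ be the graph on $V^{(0)}$ in which two distinct points are adjacent when an interior path of $S(\mathcal G)$ joins them. I call $\mathcal G$ *invariant* if it is connected and $\Lambda(\mathcal G)=\mathcal G$. The graph obtained from $\mathcal G$ by deleting a vertex $P$ is written $\mathcal G-P$.

A quadratic form and its symmetric bilinear form are denoted by the same letter, $F\le F'$ means that $F(u)\le F'(u)$ for all $u$, and $\chi$ denotes characteristic functions. A quadratic form on $\mathbb R^{V^{(0)}}$ that is unchanged by adding constants can be written uniquely as
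$$F(u)=\sum_{\{x,y\}}c_{xy}(F)\big(u(x)-u(y)\big)^2,\qquad c_{xy}(F)=-F(\chi_x,\chi_y).$$
Let $\widetilde{\mathcal D}$ be the set of such forms that have nonnegative coefficients and vanish only on the constants. For $F\in\widetilde{\mathcal D}$, the pairs with $c_{xy}(F)>0$ form a connected graph $\mathcal G_0(F)$.

Fix weights $r_1,\dots,r_k>0$. For $F\in\widetilde{\mathcal D}$ put
$$S_r(F)(v)=\sum_{i=1}^k r_iF(v\circ\psi_i),\qquad \Lambda_r(F)(u)=\min\big\{S_r(F)(v): v\in\mathbb R^{V^{(1)}},\ v|_{V^{(0)}}=u\big\}.$$
Here $S_r(F)$ is the energy of an electrical network on the connected graph $S(\mathcal G_0(F))$. Hence the minimizer $H_Fu$ is unique and linear in $u$. It is the only extension of $u$ such that $S_r(F)(H_Fu,v)=0$ for all $v$ vanishing on $V^{(0)}$. Put $T_{i;F}u=(H_Fu)\circ\psi_i$. The next lemma collects standard facts on networks.

**Lemma 2.1.** *Let $F\in\widetilde{\mathcal D}$.*

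*i) For all $u\in\mathbb R^{V^{(0)}}$ and $v\in\mathbb R^{V^{(1)}}$,*
$$\Lambda_r(F)\big(u,v|_{V^{(0)}}\big)=\sum_{i=1}^k r_iF(T_{i;F}u,\,v\circ\psi_i).$$

*ii) If $x\in V^{(0)}$ and $Q$ is interior, then $H_F\chi_x(Q)\ge0$. The inequality is strict if and only if an interior path of $S(\mathcal G_0(F))$ joins $x$ to $Q$.*

*iii) $\Lambda_r(F)\in\widetilde{\mathcal D}$, and its graph is $\Lambda(\mathcal G_0(F))$.*

*iv) $\Lambda_r$ is order preserving, positively homogeneous and continuous on $\widetilde{\mathcal D}$.*

*Proof.* i) The function $v-H_F(v|_{V^{(0)}})$ vanishes on $V^{(0)}$, so it is $S_r(F)$-orthogonal to $H_Fu$.

ii) $H_F\chi_x(Q)$ is the probability that the random walk on the network, started at $Q$, first meets $V^{(0)}$ at $x$.

iii) Taking $u=\chi_x$ and $v=\chi_y$ in i) gives $c_{xy}(\Lambda_r(F))=\sum_Q\gamma_{yQ}H_F\chi_x(Q)$, where the $\gamma_{yQ}$ are the conductances of the network. By ii), this is nonnegative, and it is positive exactly when an interior path joins $x$ to $y$. Also, $\Lambda_r(F)(u)=0$ forces $H_Fu$ to be constant.

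iv) The first two properties are clear. They show that the inequalities $(1-\varepsilon)F\le F'\le(1+\varepsilon)F$ pass to the images under $\Lambda_r$, which gives continuity. ∎

An *$r$-eigenform* is a form $E\in\widetilde{\mathcal D}$ with $\Lambda_r(E)=\rho E$ for some $\rho>0$. There is *$r$-uniqueness* if all $r$-eigenforms are proportional. If $E'$ is another one, with eigenvalue $\rho'$, choose $\alpha,\alpha'>0$ with $\alpha E\le E'\le\alpha' E$. Then $\alpha\rho^nE\le\rho'^nE'\le\alpha'\rho^nE$ for all $n$, so $\rho'=\rho$. Dividing the weights by $\rho$ changes neither the eigenforms nor the maps $T_{i;F}$. So from now on *the $r$-eigenforms are the fixed points of $\Lambda_r$*. By Lemma 2.1 iii), their graphs are invariant.

## 3. Components and Eigenvectors at a Vertex

In this Section, $j\in\{1,\dots,N\}$ is fixed and $P=P_j$.

**Lemma 3.1.** *Let $\mathcal G$ be an invariant graph. There is a permutation $\beta$ of the components of $\mathcal G-P$ such that the following hold for every component $C$.*

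*i) For every $r$-eigenform $E$, whatever its graph, and every $u\in\mathbb R^{V^{(0)}}$,*
$$E(u,\chi_C)=r_j\,E\big(T_{j;E}u,\chi_{\beta(C)}\big).\tag{3.1}$$

*ii) Let $x\in C$ and $y\in V^{(0)}\setminus\{P\}$. An interior path of $S(\mathcal G)$ joins $x$ to $\psi_j(y)$ if and only if $\{x,P\}\in\mathcal G$ and $y\in\beta(C)$.*

*iii) Any two distinct neighbours of $P$ in $C$ are adjacent in $\mathcal G$.*

*Proof.* Let $m$ be the number of components of $\mathcal G-P$. Cut paths of $S(\mathcal G)$ at their visits to $V^{(0)}$. Since $\Lambda(\mathcal G)=\mathcal G$, this shows that two points of $V^{(0)}\setminus\{P\}$ are connected in $S(\mathcal G)-P$ if and only if they are connected in $\mathcal G-P$. So the $m$ sets $C$ lie in $m$ distinct components $\Omega_C$ of $S(\mathcal G)-P$.

On the other hand, every component of $S(\mathcal G)-P$ contains a neighbour of $P$, which lies in $V_j$ by (2.1). It therefore contains at least one of the $m$ connected sets $\psi_j(C)$. Hence there are exactly $m$ components, each containing exactly one such set. In other words, for some permutation $\beta$,
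$$\Omega_C\cap V^{(0)}=C,\qquad \Omega_C\cap V_j=\psi_j(\beta(C)).\tag{3.2}$$

i) For $i\ne j$ the cell $V_i$ is connected in $S(\mathcal G)-P$, so $\chi_{\Omega_C}$ is constant on it. Apply Lemma 2.1 i) with $F=E$ and $v=\chi_{\Omega_C}$. Only the term $i=j$ remains, and (3.2) gives (3.1).

ii) The set $A=\psi_j(\beta(C))$ is connected, consists of interior points, and contains a neighbour of $P$. If an interior path joins $x$ to $\psi_j(y)$, then $\psi_j(y)\in A$ by (3.2). Continuing the path through $A$ to $P$ gives $\{x,P\}\in\Lambda(\mathcal G)=\mathcal G$. Conversely, if $\{x,P\}\in\mathcal G$, an interior path joins $x$ to $P$. Its last vertex before $P$ lies in $\Omega_C\cap V_j=A$, and from there we can reach every point of $A$ within $A$.

iii) By ii), both neighbours are joined by interior paths to the same interior point. So they are adjacent in $\Lambda(\mathcal G)=\mathcal G$. ∎

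Now let $E$ be an $r$-eigenform, write $T_i=T_{i;E}$, and let $\beta$ be the permutation associated with $\mathcal G_0(E)$. For a component $C$ of $\mathcal G_0(E)-P$, let $C'\neq\emptyset$ be the set of neighbours of $P$ in $C$. Let $\mathbb R^C$ be the space of functions on $V^{(0)}$ that vanish outside $C$. Put
$$\ell_C(u)=E(u,\chi_C)=\sum_{x\in C'}c_{xP}(E)\big(u(x)-u(P)\big).\tag{3.3}$$

**Lemma 3.2.** *Let $n\ge1$ be such that $\beta^n(C)=C$, and let $M=(r_jT_j)^n$.*

*i) $M$ maps $\mathbb R^C$ into itself. Its fixed vectors in $\mathbb R^C$ are the multiples of one function $\tilde u_C$, positive on $C$.*

*ii) Every $M$-invariant subspace $Y\subseteq\mathbb R^C$ on which $\ell_C$ is not identically zero contains $\tilde u_C$.*

*Proof.* By Lemmas 2.1 ii) and 3.1 ii), $T_j\chi_x=0$ for $x\in C\setminus C'$, while for $x\in C'$ the function $T_j\chi_x$ is positive on $\beta(C)$ and zero elsewhere. The same holds for every component. Iterating, we get
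$$Mu=\sum_{x\in C'}u(x)\,M\chi_x\qquad(u\in\mathbb R^C),\tag{3.4}$$
where each $M\chi_x$, $x\in C'$, lies in $\mathbb R^C$ and is positive on $C$. Moreover, $\ell_C\circ M=\ell_C$ by (3.1).

Let $u\in\mathbb R^C$ be fixed by $M$. If $u$ took both signs on $C'$, then (3.4) would give $|u|=|Mu|<M|u|$ on $C$. Applying $\ell_C$ would give $\ell_C(|u|)<\ell_C(|u|)$, which is absurd. So, by (3.4), $u=Mu$ is positive on $C$, negative on $C$, or zero. In particular, the fixed vectors form a space of dimension at most one.

If $Y$ is as in ii), then $M-I$ maps $Y$ into the proper subspace $Y\cap\ker\ell_C$. So $Y$ contains a nonzero fixed vector. The case $Y=\mathbb R^C$ completes the proof of i), and the general case gives ii). ∎

Every admissible $n$ is a multiple of the least one, so $\tilde u_C$ does not depend on $n$, up to a positive factor. Up to such a factor it is also the only eigenvector of $T_j^n$ in $\mathbb R^C$ that is positive on $C$. Indeed, applying $\ell_C$ shows that any such eigenvector is fixed by $M$.

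**Lemma 3.3.** *Let $E$ be an $r$-eigenform and $\mathcal G$ any invariant graph. Then every component $D$ of $\mathcal G-P$ is a union of components of $\mathcal G_0(E)-P$.*

*Proof.* Let $C_1,\dots,C_m$ be the components of $\mathcal G_0(E)-P$. The form $E$ is a scalar product on
$$Z=\{u:u(P)=0\}=\mathbb R^{C_1}\oplus\dots\oplus\mathbb R^{C_m}.$$
Choose $n\ge1$ so that the permutations associated with $\mathcal G$ and $\mathcal G_0(E)$ both have trivial $n$-th power. Let $M=(r_jT_j)^n$, acting on $Z$. By Lemma 3.2 i), $\ker(M-I)$ has dimension $m$. Hence so does the $E$-orthogonal complement of $(M-I)Z$ in $Z$.

By (3.1) for the graph $\mathcal G_0(E)$, this complement contains $\chi_{C_1},\dots,\chi_{C_m}$, which therefore span it. By (3.1) for the graph $\mathcal G$, it contains $\chi_D$. So $\chi_D$ is constant on each $C_s$. ∎

## 4. Stable Sets and Uniqueness

Fix an $r$-eigenform $E$. Let $\widetilde{\mathcal U}$ be the set of pairs $a=(j,C)$, where $1\le j\le N$ and $C$ is a component of $\mathcal G_0(E)-P_j$. Write $\ell_a$ and $\tilde u_a$ for the functional and the function attached to this pair in Section 3, and put
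$$g_a(u)=\big(u-u(P_j)\big)\chi_C .$$
For a word $w=(i_1,\dots,i_n)$, possibly empty, put $T_w=T_{i_1}\circ\dots\circ T_{i_n}$. A set $B\subseteq\widetilde{\mathcal U}$ is *$(E,r)$-stable* if
$$\ell_b(T_w\tilde u_a)=0\qquad\text{for all } a\in B,\ b\in\widetilde{\mathcal U}\setminus B\text{ and all words } w.$$
This is the notion introduced in [12]; see Remark 4.3.

For each $j$ we have $\sum_C\ell_{(j,C)}(u)=-E(u,\chi_{P_j})$. If all these sums vanish, then $E(u)=0$. Thus
$$\ell_a(u)=0\ \text{ for all } a\in\widetilde{\mathcal U}\quad\Longrightarrow\quad u\text{ is constant}.\tag{4.1}$$

**Lemma 4.1.** *Let $E'$ be an $r$-eigenform, and let $\lambda$ be the maximum or the minimum of $E'/E$ over the nonconstant functions. Then $X=\{u:E'(u)=\lambda E(u)\}$ is a linear subspace, invariant under every $T_i$ and every $g_a$.*

*Proof.* $X$ is the kernel of the semidefinite form $E'-\lambda E$, so it is a subspace. Let $u\in X$. If $\lambda$ is the maximum, then
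$$E'(u)\le S_r(E')(H_Eu)\le\lambda S_r(E)(H_Eu)=\lambda E(u)=E'(u).$$
Equality in the first inequality gives $H_Eu=H_{E'}u$, and equality in the second gives $T_iu\in X$ for all $i$. If $\lambda$ is the minimum, exchanging $E$ and $E'$ gives $H_{E'}u=H_Eu$ and $T_{i;E'}u\in X$, so again $T_iu\in X$.

Next, apply Lemma 3.3 to the eigenform $E'$ and the graph $\mathcal G_0(E)$. It shows that no edge of $\mathcal G_0(E')$ joins two different components $C$ of $\mathcal G_0(E)-P_j$. The same is trivially true of $\mathcal G_0(E)$. Therefore
$$0=(E'-\lambda E)(u)=\sum_C(E'-\lambda E)\big(g_{(j,C)}(u)\big).$$
All the terms have the same sign, so they all vanish. ∎

**Theorem 4.2** (Peirone [12, Theorem 7.4]). *Let $E$ be an $r$-eigenform. There is $r$-uniqueness if and only if any two nonempty $(E,r)$-stable subsets of $\widetilde{\mathcal U}$ intersect.*

*Proof.* Suppose first that $E'$ is an $r$-eigenform not proportional to $E$. Let $X_+$ and $X_-$ be the subspaces of Lemma 4.1 for the maximum and the minimum. Each contains a nonconstant function, and they have only the constants in common. Put
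$$B_\pm=\{a\in\widetilde{\mathcal U}:\ \ell_a\text{ is not identically zero on }X_\pm\}.$$
These sets are nonempty by (4.1).

Let $a=(j,C)\in B_\pm$, and take $u\in X_\pm$ with $\ell_a(u)\ne0$. The space $X_\pm\cap\mathbb R^C$ is invariant under the map $M$ of Lemma 3.2. It contains $g_a(u)$, and $\ell_a(g_a(u))=\ell_a(u)\neq0$. So $\tilde u_a\in X_\pm$ by Lemma 3.2 ii). Since $\tilde u_a$ is nonconstant, $B_+$ and $B_-$ are disjoint. Moreover, every $T_w\tilde u_a$ lies in $X_\pm$, where $\ell_b$ vanishes for $b\notin B_\pm$. So $B_+$ and $B_-$ are stable.

Conversely, let $B_1,B_2$ be disjoint nonempty stable sets. For $h=1,2$, let $X_h$ be the span of all $T_w\tilde u_a$ with $a\in B_h$. This space is invariant under every $T_i$ and contains a nonconstant function. By stability, $\ell_b=0$ on $X_h$ for $b\notin B_h$. Consider the quadratic form
$$R=\sum_{b\in B_2}\ell_b^{\,2}.$$
It vanishes on $X_1$. On $X_2$ it equals $\sum_{b\in\widetilde{\mathcal U}}\ell_b^{\,2}$, so by (4.1) there is $\varepsilon>0$ with $R\ge\varepsilon E$ on $X_2$.

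For $b=(j,C)$ we have $c_{xy}(\ell_b^{\,2})=-\ell_b(\chi_x)\ell_b(\chi_y)$. By (3.3) this is zero unless $x,y\in C'\cup\{P_j\}$, and in that case $\{x,y\}\in\mathcal G_0(E)$ by Lemma 3.1 iii). So $c_{xy}(R)=0$ whenever $c_{xy}(E)=0$. Hence, for small $\delta>0$, the form $F_0=E-\delta R$ has nonnegative coefficients and satisfies $F_0\ge\frac12E$. With $\theta=1-\delta\varepsilon<1$, it belongs to the compact convex set
$$\mathcal K=\Big\{F\in\widetilde{\mathcal D}:\ \tfrac12E\le F\le E,\quad F=E\text{ on }X_1,\quad F\le\theta E\text{ on }X_2\Big\}.$$

We check that $\Lambda_r$ maps $\mathcal K$ into itself. Let $F\in\mathcal K$. By Lemma 2.1, $\Lambda_r(F)\in\widetilde{\mathcal D}$ and $\frac12E\le\Lambda_r(F)\le E$. For $u\in X_2$,
$$\Lambda_r(F)(u)\le\sum_i r_iF(T_iu)\le\theta\sum_i r_iE(T_iu)=\theta E(u).$$
The nonnegative form $E-F$ vanishes on $X_1$, so $F(f,\cdot)=E(f,\cdot)$ for all $f\in X_1$. For $u\in X_1$, applying this to $f=T_iu$ gives
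$$S_r(F)(H_Eu,v)=S_r(E)(H_Eu,v)\qquad\text{for all }v\in\mathbb R^{V^{(1)}}.$$
Taking $v$ to vanish on $V^{(0)}$ shows that $H_Fu=H_Eu$. Taking $v=H_Eu$ then gives $\Lambda_r(F)(u)=E(u)$. Thus $\Lambda_r(F)\in\mathcal K$.

By Brouwer's theorem, a continuous map of a nonempty compact convex subset of a Euclidean space into itself has a fixed point. So $\mathcal K$ contains an $r$-eigenform. It equals $E$ on $X_1$ and is at most $\theta E$ on $X_2$, so it is not a multiple of $E$. ∎

**Remark 4.3.** The definitions above agree with those of [12]. For $b=(j,C)$, the equation $\ell_b(u)=0$ says that the $E$-Laplacian of $g_b(u)$ vanishes at $P_j$, which is the harmonicity condition used there. The functions $\tilde u_{j,s}$ of [12] are the positive eigenvectors described after Lemma 3.2, and their normalization does not affect stability.

The components in [12] are taken in the graph $\widehat{\mathcal G}=\bigcup_{n\ge0}\Lambda^n(\widetilde{\mathcal G})$. Here $\widetilde{\mathcal G}$ is the connected graph joining $P_j$ and $P_h$ when a chain of cells leads from $V_j$ to $V_h$ with all intermediate indices greater than $N$. We verify that $\widehat{\mathcal G}=\mathcal G_0(E)$, which also recovers Theorem 5.3 of [12].

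If $\mathcal G$ is connected, the union of such a chain is connected in $S(\mathcal G)$ and meets $V^{(0)}$ only at $P_j$ and $P_h$. So $\widetilde{\mathcal G}\subseteq\Lambda(\mathcal G)$. Since $\Lambda$ is monotone, the graphs $\Lambda^n(\widetilde{\mathcal G})$ increase, and $\widehat{\mathcal G}$ is an invariant graph contained in $\mathcal G_0(E)$. Now let $x\neq y$ be nonadjacent in $\widehat{\mathcal G}$, and let $P$ be the vertex following $x$ on a shortest path from $x$ to $y$. By Lemma 3.1 iii), the two neighbours of $P$ on this path lie in different components of $\widehat{\mathcal G}-P$, and hence so do $x$ and $y$. By Lemma 3.3, they are nonadjacent in $\mathcal G_0(E)$.

**Remark 4.4.** As noted in [12], stability is a finite condition. The span of the $T_w\tilde u_a$ with $w$ of length at most $n$ increases with $n$, and it stays constant once two consecutive terms agree. So words of length at most $N-1$ suffice. If all coefficients of $E$ are positive, there is one component for each vertex, and Theorem 4.2 becomes Theorem 3.1 of [12].

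**Remark 4.5.** Even Brouwer's theorem can be avoided, by the averaging device of [4] (see also [1]). The map $\Lambda_r$ is concave, being a minimum of linear functions of the form. So the averages $F_n=\frac1n\sum_{h=0}^{n-1}\Lambda_r^h(F_0)\in\mathcal K$ satisfy
$$\Lambda_r(F_n)\ge F_n+\tfrac1n\big(\Lambda_r^n(F_0)-F_0\big).$$
Any limit point $F$ of $(F_n)$ then satisfies $\Lambda_r(F)\ge F$, and the forms $\Lambda_r^n(F)$ increase to a fixed point in $\mathcal K$.

## References

[1] Cao, S., Gu, Q., Qiu, H.: $p$-energies on p.c.f. self-similar sets. arXiv:2112.10932.

[2] Kigami, J.: Harmonic calculus on p.c.f. self-similar sets. Trans. Amer. Math. Soc. 335, 721–755 (1993).

[3] Kigami, J.: Analysis on Fractals. Cambridge Tracts in Mathematics 143, Cambridge University Press, 2001.

[4] Kusuoka, S., Zhou, X.Y.: Dirichlet forms on fractals: Poincaré constant and resistance. Probab. Theory Related Fields 93, 169–196 (1992).

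[5] Lindstrøm, T.: Brownian motion on nested fractals. Mem. Amer. Math. Soc. No. 420 (1990).

[6] Metz, V.: How many diffusions exist on the Vicsek snowflake? Acta Appl. Math. 32, 227–241 (1993).

[7] Metz, V.: Renormalization contracts on nested fractals. J. Reine Angew. Math. 480, 161–175 (1996).

[8] Metz, V.: The cone of diffusions on finitely ramified fractals. Nonlinear Anal. 55, 723–738 (2003).

[9] Metz, V.: The short-cut test. J. Funct. Anal. 220, 118–156 (2005).

[10] Peirone, R.: Convergence and uniqueness problems for Dirichlet forms on fractals. Boll. Unione Mat. Ital. (8) 3-B, 431–460 (2000).

[11] Peirone, R.: Uniqueness of eigenforms on fractals. Math. Nachr., DOI 10.1002/mana.201200247.

[12] Peirone, R.: Uniqueness of eigenforms on fractals – II. Math. Nachr. 288, no. 11–12 (2015); arXiv:1401.7000. Statement numbers refer to the arXiv version.

[13] Peirone, R.: Fixed points of anti-attracting maps and eigenforms on fractals. arXiv:1801.02467.

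[14] Sabot, C.: Existence and uniqueness of diffusions on finitely ramified self-similar fractals. Ann. Sci. École Norm. Sup. (4) 30, 605–673 (1997).
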